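\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}
\newcommand{\Alt}{\operatorname{Alt}}

\begin{document}

\title{A short proof of the existence of\\ Grassmannian polylogarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\begin{abstract}
Goncharov's Grassmannian $n$-logarithm is a primitive of a $1$-form $\Omega$ built from Aomoto $(n-1)$-logarithms. It exists because $\Omega$ is closed and descends to configurations of $2n$ points in $\C\PP^{n-1}$.

We read both facts off one formula for the Aomoto polylogarithm. The first becomes the identity $d^2=0$ for the Aomoto dilogarithm. The second follows from invariance under two transpositions. The proof uses no scissors congruence groups, coproducts or $K$-theory, and it keeps track of the branches.
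\end{abstract}

\section{Introduction and main definitions}

\subsection{The form $\Omega$ and its properties}

Let $V$ be a complex vector space of dimension $n\geq 2$ with a volume form $\Delta$. All collections of vectors are assumed generic: any $n$ of them form a basis. We write $\Alt_k$ for the signed sum over the permutations of $k$ labels, and $\Alt_{k,k}$ when two groups of $k$ labels are permuted separately. A bar, as in $(l_0|l_1,\dots,l_m)$, denotes projection along the vectors to its left.

\paragraph{The Aomoto polylogarithm.}
Let $z_1,\dots,z_n$ and $w_1,\dots,w_n$ be the coordinates in two bases $L=(l_1,\dots,l_n)$ and $M=(m_1,\dots,m_n)$. The letters $L$, $M$ also stand for the unions of the corresponding coordinate hyperplanes in $\PP(V)$. Put
$$
\omega(z_1,\dots,z_n):=\sum_{i=1}^n(-1)^{i-1}\bigwedge_{p\neq i}d\log z_p
=d\log\frac{z_2}{z_1}\wedge\dots\wedge d\log\frac{z_n}{z_1}.
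$$
By a \emph{cycle} we mean a chain $C$ in $\PP(V)-L$, with boundary on $M$, whose class in $H_{n-1}(\PP(V),M;\Q)\cong\Q$ is that of the oriented simplex with vertices $m_1,\dots,m_n$. The Aomoto polylogarithm \cite{A} is
$$
\A_{n-1}(L;M):=\int_C\omega(z_1,\dots,z_n),\qquad \A_0:=1.
$$
When the vectors move a little, we keep $C$ fixed in the coordinates $w$. This gives a holomorphic germ, invariant under $GL(V)$ and under rescaling of the vectors. It continues analytically along every path of generic collections.

Goncharov \cite{G} introduced the multivalued $1$-form
\begin{equation}\label{omega}
\Omega:=\Alt_{2n}\Bigl(\A_{n-1}(l_1,\dots,l_n;l_{n+1},\dots,l_{2n})\;d\log\Delta(l_{n+1},\dots,l_{2n})\Bigr).
\end{equation}
To give this sum a meaning one has to choose the cycles at one point.

\paragraph{The principal branch.}
Take any distinct real numbers $t_1,\dots,t_{2n}$, and let $o\in V^{2n}$ be the point where $l_p=(1,t_p,\dots,t_p^{n-1})$. Put $Q(u)=\prod_p(u-t_p)$. By the residue theorem,
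$$
\sum_{p=1}^{2n}\frac{P(t_p)}{Q'(t_p)}\,l_p=0\qquad\mbox{for every polynomial $P$ of degree $<n$}.
$$
Split the $2n$ vectors into two bases $L$, $M$, and send $P$ to the part of this sum belonging to $L$. This identifies $V$ with the polynomials of degree $<n$. In either basis, the coordinate dual to $l_p$ becomes a multiple of $P(t_p)$.

Let $\pi:\C^{n-1}\to\PP(V)$ send $(\xi_1,\dots,\xi_{n-1})$ to $\prod_\nu(u-\xi_\nu)$. Fix one more real number $b$, and let $\gamma_q$ be the half-sum of the two semicircles from $b$ to $t_q$. For $M=(l_{q_1},\dots,l_{q_n})$ set
\begin{equation}\label{cycle}
C_M:=\sum_{j=1}^n(-1)^{n-j}\,\pi_*\bigl(\gamma_{q_1}\times\dots\times\widehat{\gamma_{q_j}}\times\dots\times\gamma_{q_n}\bigr).
\end{equation}
This chain misses $L$. In its boundary the faces $\xi_\nu=b$ cancel in pairs, leaving
\begin{equation}\label{boundary}
\partial C_M=\sum_{j=1}^n(-1)^{j-1}C_{M-\{l_{q_j}\}}.
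\end{equation}
Here division by $u-t_{q_j}$ identifies the hyperplane $P(t_{q_j})=0$ with the polynomials of degree $<n-1$. Since (\ref{boundary}) is the boundary formula of a simplex, $C_M$ is a cycle. We call the resulting branch of $\A_{n-1}$ \emph{principal}.

\begin{theorem}\label{main}
a) Take the principal branches in (\ref{omega}) and continue them along any path, to any generic $l_1,\dots,l_{2n}$. Then $\Omega$ is closed, and is the pull-back of a form on the space of configurations of $2n$ points in $\C\PP^{n-1}$.

b) For arbitrary cycles both claims hold modulo $2\pi{\rm i}$. Precisely, the form (\ref{omega}) then differs from the form in a) by a $\Q$-linear combination of terms $(2\pi{\rm i})^r\A_{n-1-r}\,d\log\Delta$ with $r\geq1$.
\end{theorem}

This is Theorem 1.1 of \cite{G}, with the branches made explicit. There the cycles come from any system of simplices with compatible boundaries, and the argument is run modulo $2$-torsion. Some precision is unavoidable: read as exact identities for every such system, both claims are false (Section \ref{examples}).

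\paragraph{The Grassmannian $n$-logarithm.}
By Theorem \ref{main}, $\Omega$ has a primitive $L_n^G$ on configurations of points. Its additive constant plays no role below. Our method also gives the functional equations \cite[Theorem 1.3]{G}. In them the branches are the principal ones attached to real numbers $t_1,\dots,t_{2n+1}$.

\begin{theorem}\label{equations}
For generic points $x_1,\dots,x_{2n+1}\in\C\PP^{n-1}$ and $y_1,\dots,y_{2n+1}\in\C\PP^{n}$, the following sums are constant:
$$
\sum_{i}(-1)^iL_n^G(x_1,\dots,\widehat x_i,\dots,x_{2n+1}),\qquad
\sum_{i}(-1)^iL_n^G(y_i|y_1,\dots,\widehat y_i,\dots,y_{2n+1}).
$$
\end{theorem}

\subsection{The history of the problem and the idea of the proof}

The proof in \cite[Section 2]{G} lifts $\Omega$ to the scissors congruence groups of \cite{BGSV} and applies the coproduct twice. It matches the result with a sum of Steinberg elements, treating four kinds of terms by means of skew symmetry, additivity and dual additivity. Then it integrates back. Charlton, Gangl and Radchenko \cite{CGR} later identified the symbol of $L_n^G$ with that of a sum of iterated integrals on a line. This gives another reason for the integrability of the symbol; the theorem itself they quote from \cite{G}.

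Our proof rests on one observation. The Aomoto polylogarithm is an alternated iterated integral of the determinants of $n$ consecutive vectors. After substituting it into $d\Omega$, each coefficient is symmetric in two triples of vectors, and the alternation over these triples of the $2$-form next to it is $d(d\A_2)$.

The ingredients have the following sources.

\vskip 2mm
i) The differential equation in Lemma \ref{diff} goes back to \cite{A}. Its skew-symmetric form is in \cite[Proposition 2.3]{G2} and \cite[Lemma 2.2]{G}. We prove it directly.

\vskip 2mm
ii) At the level of symbols Proposition \ref{key} is known, see \cite[Appendix B]{AY} and \cite[Proposition 1]{CGR}. We add the constants of integration.

\vskip 2mm
iii) Base points on a rational normal curve, where multiple integrals become determinants of simple ones, are a standard device for hypergeometric functions \cite{T}, \cite{MSTY}.

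\vskip 2mm
iv) A transposition is used in \cite[Theorem 4.3]{G} to show that the symbol is invariant under rescaling. We apply this idea to the form itself.

\paragraph{The structure of the paper.}
Section 2 proves Theorems \ref{main}a) and \ref{equations}. Section 3 treats the other branches. Section 4, which the proofs do not use, recovers the symbol of $L_n^G$.

\section{Properties of the form $\Omega$}

\subsection{The Aomoto polylogarithm as an iterated integral}

Write the boundary of a cycle as $\partial C=\sum_j(-1)^{j-1}C_j$, with $C_j$ in the hyperplane $w_j=0$. Projection identifies this hyperplane with $V/\langle l_i\rangle$. So the integral of $\omega_i:=\omega(z_1,\dots,\widehat z_i,\dots,z_n)$ over $C_j$ is a branch of $\A_{n-2}(l_i|L-\{l_i\};M-\{m_j\})$. We always use this branch.

\begin{lemma}\label{diff}
For any cycle,
$$
d\A_{n-1}(L;M)=\sum_{i,j=1}^n(-1)^{i+j}\A_{n-2}\bigl(l_i|L-\{l_i\};M-\{m_j\}\bigr)\,d\log\Delta\bigl(l_i,M-\{m_j\}\bigr).
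$$
\end{lemma}

{\bf Proof}. Write $z=gw$ and let $\delta$ denote a variation of the matrix $g$. The terms of $\omega$ containing $d\log z_i$ add up to $(-1)^id\log z_i\wedge\omega_i$. Hence
$$
\delta\omega=d\eta,\qquad \eta:=\sum_i(-1)^i\frac{\delta z_i}{z_i}\,\omega_i.
$$
Restrict to $w_j=0$, and let $D_i$ be the minor of $g$ omitting row $i$ and column $j$. Then $\sum_i(-1)^iD_iz_i=0$ by Cramer's rule. Changing variables from the $z_p$, $p\neq i$, to the $w_q$, $q\neq j$, gives $\omega_i=D_iz_i\,\rho$, where the form $\rho$ does not depend on $i$. Therefore $\sum_i(-1)^i\omega_i=0$, and
$$
\eta=\sum_i(-1)^iD_i\,\delta z_i\,\rho=-\sum_i(-1)^i\delta D_i\,z_i\,\rho=-\sum_i(-1)^i(\delta\log D_i)\,\omega_i .
$$
Now apply Stokes' theorem and use $D_i=\pm\Delta(l_i,M-\{m_j\})/\Delta(L)$. The denominator drops out since $\sum_i(-1)^i\omega_i=0$. The lemma is proved.

\vskip 2mm
The proof allows the volume form to vary, so the lemma applies to projected configurations as well. Applying it twice for $n=3$ we get, for six vectors in a three-dimensional space,
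\begin{equation}\label{six}
0=d(d\A_2)=\Alt_{3,3}\Bigl(d\log\Delta(v_2,v_3,v_4)\wedge d\log\Delta(v_3,v_4,v_5)\Bigr),
\end{equation}
where the two groups are $(v_1,v_2,v_3)$ and $(v_4,v_5,v_6)$.

\paragraph{Iterated integrals.}
Fix a path of generic collections from $o$ to a point $x$. For determinants $f_1,\dots,f_k$ of the vectors $l_p$, define functions along the path by $[\;]:=1$ and
$$
[f_1|\dots|f_k]:=\frac1{k!}\prod_{j=1}^k\log|f_j(o)|+\int_o[f_1|\dots|f_{k-1}]\,d\log f_k .
$$
They do not depend on the signs of the $f_j$. Permutations of the labels act on the $f_j$; the path stays fixed. Put
$$
\Delta_k:=\Delta(l_k,l_{k+1},\dots,l_{k+n-1}),\qquad
F_k:=\A_{k-1}(l_{k+1},\dots,l_n|\,l_1,\dots,l_k;\,l_{n+1},\dots,l_{n+k}).
$$
Thus $\Omega=\Alt_{2n}(F_n\,d\log\Delta_{n+1})$. Below $\Alt_{k,k}$ refers to the groups $\{1,\dots,k\}$ and $\{n+1,\dots,n+k\}$.

\begin{proposition}\label{key}
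For the principal branches, any labelling of the vectors, and $2\leq k\leq n$, one has at the point $x$
$$
F_k=\Alt_{k,k}[\Delta_2|\dots|\Delta_k],\qquad
dF_k=\Alt_{k,k}\Bigl([\Delta_2|\dots|\Delta_{k-1}]\,d\log\Delta_k\Bigr).
$$
\end{proposition}

{\bf Proof}. We use induction, starting from $F_1=1$. Lemma \ref{diff} says that
$$
dF_k=\frac1{(k-1)!^2}\Alt_{k,k}(F_{k-1}\,d\log\Delta_k).
$$
The permutations in $\Alt_{k-1,k-1}$ fix $\Delta_k$ up to sign, so the second formula follows. It remains to check the first one at $o$.

By (\ref{boundary}), the cycle defining $F_k(o)$ is given by (\ref{cycle}) with $k$ in place of $n$. So the cycle and the pull-back of the integrand are
$$
\frac1{(k-1)!}\Alt_k\pi_*(\gamma_{n+1}\times\dots\times\gamma_{n+k-1}),\qquad
\pi^*\omega=\Alt_k\bigwedge_{j=2}^{k}d\log(\xi_{j-1}-t_j).
$$
Put $a_{pq}:=\log|t_p-t_q|$. Then $\int_{\gamma_q}d\log(\xi-t_p)=a_{pq}-\log|b-t_p|$, and $\Delta_j(o)$ is a Vandermonde determinant. So we have to show that
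$$
\Alt_{k,k}\prod_{j=2}^k\bigl(a_{j,n+j-1}-\log|b-t_j|\bigr)
=\Alt_{k,k}\prod_{j=2}^k\ \sum_{j\leq p<q\leq n+j-1}a_{pq}.
$$
Expand both products. Neither involves the labels $1$ and $n+k$. Hence a monomial survives the alternation only if it contains all the other $2k-2$ labels of the two groups, and so contains each of them once. Since $a_{pq}=a_{qp}$, each of its factors must have one label from each group. On the right, the label $p\leq k$ is available only in the factors $j\leq p$, and the label $n+p-1$ only in the factors $j\geq p$. So on both sides only $\prod_ja_{j,n+j-1}$ survives. The proposition is proved.

\subsection{Proof of Theorems \ref{main}a) and \ref{equations}}

The permutations in $\Alt_{n,n}$ fix $\Delta_{n+1}$ up to sign. So Proposition \ref{key} gives
\begin{align}
\Omega&=n!^2\,\Alt_{2n}\Bigl([\Delta_2|\dots|\Delta_n]\;d\log\Delta_{n+1}\Bigr),\label{O}\\
d\Omega&=n!^2\,\Alt_{2n}\Bigl([\Delta_2|\dots|\Delta_{n-1}]\;d\log\Delta_n\wedge d\log\Delta_{n+1}\Bigr).\label{dO}
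\end{align}

\paragraph{The form $\Omega$ descends.}
Replace each $l_p$ by $\lambda_p\,h\,l_p$, with variable $\lambda_p\in\C^*$ and $h\in GL(V)$. The Aomoto polylogarithms do not change. So, by (\ref{O}), $\Omega$ changes by a sum of terms
$$
n!^2\,\Alt_{2n}\bigl([\Delta_2|\dots|\Delta_n]\;d\log\mu\bigr),\qquad \mu=\det h,\ \lambda_{n+1},\dots,\lambda_{2n},
$$
where $\lambda_p$ is permuted together with $l_p$. Each of $\Delta_2,\dots,\Delta_n$ contains both $l_n$ and $l_{n+1}$, and neither $l_1$ nor $l_{2n}$. So the bracket is fixed by the disjoint transpositions $(n,n+1)$ and $(1,2n)$. At least one of them fixes $\mu$. Hence every term is zero.

\paragraph{The form $\Omega$ is closed.}
If $n=2$, we have just shown that $\Omega$ comes from a holomorphic $1$-form on a curve. Let $n\geq3$. Each of $\Delta_2,\dots,\Delta_{n-1}$ contains all vectors of the first, and no vector of the second, of the triples
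$$
(l_{n-1},\,l_n,\,l_{n+1}),\qquad (l_{2n-1},\,l_{2n},\,l_1).
$$
So the bracket in (\ref{dO}) is symmetric in each triple. Let $v_1,\dots,v_6$ be the images of these six vectors in the three-dimensional space $V/\langle l_{n+2},\dots,l_{2n-2}\rangle$, with the induced volume form. Then
$$
\Delta_n=\pm\Delta(v_2,v_3,v_4),\qquad\Delta_{n+1}=\pm\Delta(v_3,v_4,v_5).
$$
By (\ref{six}), alternating over the two triples already gives zero in (\ref{dO}). Theorem \ref{main}a) is proved.

\paragraph{Proof of Theorem \ref{equations}.}
Lift the points to vectors $l_1,\dots,l_{2n+1}$. By (\ref{O}), the differential of the first sum is a multiple of
\begin{equation}\label{fe}
\Alt_{2n+1}\bigl([\Delta_2|\dots|\Delta_n]\;d\log\Delta_{n+1}\bigr).
\end{equation}
It vanishes since neither $l_1$ nor $l_{2n+1}$ occurs.

For the second sum use Proposition \ref{key} in dimension $n+1$, with $k=n$. By (\ref{boundary}), it computes the principal branch of $\A_{n-1}(l_{n+1}|l_1,\dots,l_n;l_{n+2},\dots,l_{2n+1})$. We again get a multiple of (\ref{fe}), now with $\Delta_j=\Delta(l_j,\dots,l_{j+n})$. It vanishes since every determinant contains both $l_{n+1}$ and $l_{n+2}$. Theorem \ref{equations} is proved.

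\section{The other branches}

\subsection{Proof of Theorem \ref{main}b)}

Transport a given cycle $C$ along the path back to $o$. There $\pi$ extends to the quotient map $(\C\PP^1)^{n-1}\to\PP(V)$ by the symmetric group. The preimage of the pair $(\PP(V)-L,M-L)$ is the $(n-1)$-st power of the pair
$$
(X,S):=\bigl(\C\PP^1-\{t_p: l_p\in L\},\ \{t_{q_1},\dots,t_{q_n}\}\bigr).
$$
The homology of $(X,S)$ lies in degree $1$. It has a basis formed by the chains $\gamma_{q_j}-\gamma_{q_n}$, $j<n$, and small circles around $n-1$ of the punctures. By the K\"unneth formula and transfer,
$$
H_{n-1}(\PP(V)-L,M-L;\Q)=\Lambda^{n-1}H_1(X,S;\Q).
$$
The product of the $n-1$ chains is the class of $C_M$. The products involving a circle vanish in $H_{n-1}(\PP(V),M)$. So $C-C_M$ is a rational combination of the latter.

A product involving $r\geq 1$ circles is an $r$-fold tube around a cycle of type (\ref{cycle}) in the intersection of $r$ hyperplanes of $L$. It remains such a tube when the configuration moves. By the residue formula, the integral of $\omega$ over it is $\pm(2\pi{\rm i})^r$ times an Aomoto $(n-1-r)$-logarithm. Theorem \ref{main} is proved.

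\vskip 2mm
{\bf Remark}. The halves in $\gamma_q$ can be avoided. The chain $\gamma_{q_j}-\gamma_{q_n}$ is homologous to the half-sum of the semicircles from $t_{q_n}$ to $t_{q_j}$. So $C_M$ is homologous to the mean of $2^{n-1}$ integral cycles. Each splitting $(L,M)$ occurs $n!^2$ times in (\ref{omega}), and $2^{n-1}$ divides $n!^2$. Thus the form in Theorem \ref{main}a) is also obtained by giving each term of (\ref{omega}) an integral cycle.

\subsection{The multiples of $2\pi{\rm i}$ do occur}\label{examples}

A \emph{compatible system} in the sense of \cite{G} assigns an oriented simplex to every set of at most $n$ of the points $x_p=\C l_p$, in agreement with taking faces. We consider systems whose top simplices are cycles, so that $\Omega$ is defined.

\vskip 2mm
{\bf Examples}. 1. Let $n=2$. Rescaling $l_4$ by $\lambda$ adds $4c\,d\log\lambda$ to $\Omega$, where
$$
c=\A_1(l_1,l_2;l_3,l_4)+\A_1(l_2,l_3;l_1,l_4)+\A_1(l_3,l_1;l_2,l_4).
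$$
The summands are logarithms of three cross-ratios with product $-1$. So for every compatible system $c$ is an odd multiple of $\pi{\rm i}$, and is not zero.

\vskip 2mm
2. Let $n=3$. For $m=3,4,5$, add to the edge from $x_6$ to $x_m$ a small positive loop in the line $x_6x_m$ around its intersection with the line $x_1x_2$. The boundary of each triangle stays contractible in $\PP(V)-L\cong(\C^*)^2$. So the new edges extend to a compatible system. Write $(pqr)$ for $d\log\Delta(l_p,l_q,l_r)$. By Lemma \ref{diff}, $d\Omega$ changes by a non-zero multiple of
$$
\bigl((613)-(623)\bigr)\wedge\bigl((643)-(653)\bigr)+\mbox{cyclic permutations of }3,4,5.
$$
Contracting with the vector field which rescales $l_4$ gives $(615)-(625)-(613)+(623)\neq0$. So the forms given by the two systems cannot both be closed.

\section{The symbol of the Grassmannian polylogarithm}

Integrating (\ref{O}) we get
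$$
L_n^G=n!^2\,\Alt_{2n}[\Delta_2|\dots|\Delta_{n+1}]+{\rm const}.
$$
After a cyclic shift of the labels, this shows that the symbol of $L_n^G$ is proportional to ${\rm I}_n:=\Alt_{2n}(\Delta_1\otimes\dots\otimes\Delta_n)$, as in \cite[Theorem 4.2]{G}. The argument with two triples also gives its integrability in the algebraic sense of \cite[Theorem 4.3a)]{G}.

\begin{proposition}
The tensor ${\rm I}_n$ vanishes when any two consecutive factors are mapped to $K_2\otimes\Q$ of the function field.
\end{proposition}

{\bf Proof}. For four vectors in a plane, the Steinberg relation for their cross-ratio reads $\Alt_4\{\Delta(u_1,u_2),\Delta(u_2,u_3)\}=0$, see \cite[Lemma 2.6]{G1}. This is the case $n=2$.

Write this relation for $(v_3|v_1,v_2,v_4,v_5)$ and apply $\Alt_{3,3}$. A term without $\Delta(v_3,v_4,v_5)$ is fixed by one of the transpositions $(13)$, $(23)$, $(46)$, $(56)$, and disappears. The other eight terms contribute equally. So the analogue of (\ref{six}) holds in $K_2\otimes\Q$; compare \cite{BGSV}.

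Let $n\geq 3$. The factors of $\Delta_1\otimes\dots\otimes\Delta_n$ other than $\Delta_k$ and $\Delta_{k+1}$ are, up to sign, symmetric in each of the triples $(l_{k-1},l_k,l_{k+1})$ and $(l_{k+n-1},l_{k+n},l_{k+n+1})$, where $l_0=l_{2n}$. Project along $l_{k+2},\dots,l_{k+n-2}$ and alternate over these triples. The proposition is proved.

\end{document}
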